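# Langton's Ant Is PSPACE-Complete: Exponential Confinement on the Two-Color Square Grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of predicting Langton's ant on a finite part of the ordinary two-color square grid. Deciding whether the ant visits a given cell before it leaves a given colored rectangle is PSPACE-complete. Deciding whether it ever visits a given cell, starting with finitely many black cells in the plane, is PSPACE-hard. The best previous lower bound for both problems was P-hardness, and PSPACE-hardness was known only after adding a third kind of cell or changing the grid. We also show that the ant can remain in an $n\times n$ square for $2^{n/7-O(1)}$ steps, which is the first superpolynomial lower bound. These results answer questions of Gajardo, Moreira, and Goles (2002) and of Etse (2026).

## 1 Introduction

*Langton's ant* [10] walks on a square grid of black and white cells. It turns right on a white cell and left on a black cell, flips the color of that cell, and steps forward. Bunimovich and Troubetzkoy [2] proved that the ant leaves every finite region. How long can this take, and how hard is it to predict what happens in the meantime?

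Gajardo, Moreira, and Goles [7] made the ant evaluate Boolean circuits, which shows that deciding whether it visits a given cell is P-hard. They asked whether the problem is NP-hard. Maldonado et al. [11] extended the construction to other turning rules. In both papers each gate is evaluated only once. Tsukiji and Hagiwara obtained PSPACE-hardness for modified systems: with a third kind of cell on which the ant goes straight, on the hexagonal grid [13], and on a twisted torus [8]. At MFCS 2026, Etse [5] proved that the ant leaves an $n\times n$ square within $(n+1)!$ steps. That paper asks whether PSPACE-hardness is possible on the unmodified grid, and notes that a polynomial bound on the escape time would put prediction in P.

General methods for proving reversible systems PSPACE-hard, such as that of Demaine, Hearn, Hendrickson, and Lynch [3], assume reusable wires that can bend. The ant has no such wires: Troubetzkoy [12] showed that the set of cells visited infinitely often has no corner. A bend that is used repeatedly must keep sending the ant into its surroundings.

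In this paper, we build gadgets that control these departures. Every wire is straight and ends on a perpendicular structure that is used half as often. That structure ends on another, used half as often again, and so on. Table 1 summarizes our results.

| | Previously known | This paper |
|---|---|---|
| Reachability in a rectangle | P-hard [7] | **PSPACE-complete** (§6) |
| Reachability in the plane | P-hard [7] | **PSPACE-hard** (§6) |
| Longest stay in an $n\times n$ square | at most $(n+1)!$ [5] | **at least $2^{n/7-O(1)}$** (§3) |

*Table 1. Results for the two-color ant on the square grid.*

### 1.1 Model

An instance consists of a rectangle of colored cells, a starting position and heading, and a target cell $\alpha$. *Reachability in a rectangle* asks whether the ant visits $\alpha$ before leaving the rectangle. *Reachability in the plane* asks whether it ever visits $\alpha$ when all other cells are white.

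The ant alternates horizontal and vertical steps. Thus one checkerboard class of cells is always entered horizontally and the other vertically. Each cell has two inputs and two outputs, and its color selects one of the two matchings between them.

A *route* is a walk that turns at every cell. It is *legal* if at each cell its left and right turns alternate. A legal route is the ant's trajectory when each cell is initially colored according to the first turn made there. We therefore design routes and read off the colors afterward. Rotations and reflections preserve legality.

A *gadget* is a set of cells together with the edges by which our routes enter and exit it, called its *terminals*. A *pass* is a trip from an entrance to an exit. Two kinds of events *alternate*, written $A\sim B$, if exactly one event of either kind occurs between any two consecutive events of the other.

We use one standard fact about the ant, which is verified by a finite simulation (see [5, 7]). On the all-white grid it eventually repeats a pattern of 104 steps while drifting diagonally, forming the *highway*.

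### 1.2 Overview

Section 2 introduces the elementary gadgets. Section 3 combines them into *stages*, which nest inside one another, and proves the exponential bound. Section 4 shows that a stage can connect smaller stages almost arbitrarily, provided that connections which meet are used in a fixed order. Section 5 builds a gadget that accepts two different orders and remembers which one it received. Section 6 uses it to iterate a reversible circuit.

## 2 Basic Gadgets

In this section, we describe the small gadgets from which everything else is assembled. Two ways of using a cell are always legal. A *splitter* is entered through one input and uses its outputs alternately. A *merger* is entered alternately through its two inputs and always uses the same output.

**Ladders and links.** A *rung* is a merger feeding a splitter directly above or below it. It has an entrance and an exit on each side, and is legal when entered alternately from the left and the right. Depending on the splitter's initial color, the rung is *crossing* (the ant always exits on the far side) or *reflecting* (always on the near side). In both cases the ant changes rows.

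A *ladder* is a pair of adjacent rows, filled with crossing rungs unless we say otherwise. A *link* is a piece of ladder of even length. It is *straight* if all its rungs are crossing, and a *U-turn* if exactly one is reflecting. A link can thus match its two entrances to its two exits in either way. In both settings it is legal whenever its two passes alternate.

**Plugs.** Several adjacent ladders can end on a perpendicular line of cells, called a *plug*. For each ladder, the plug contains a merger that sends the ant into the ladder, followed by a splitter that receives the ant from it. The splitter alternately does two things:

- It sends the ant back to the same ladder's merger. We call this a *bounce*.
- It sends the ant onward along the line. The ant then *leaves* this ladder and *enters* the next.

Entering the first ladder and leaving the last are the terminals of the plug. A plug is legal if, for each ladder, exactly one enter and one leave occur between consecutive bounces. If they occur in the cyclic order enter, bounce, leave, then arrivals and departures on the ladder also alternate.

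A *bridge* is a vertical ladder of even length with a plug at each end. It has two passes, which are legal when they alternate:

- enter top, bounce bottom, bounce top, leave bottom;
- enter bottom, leave top.

A bridge therefore behaves like a U-turn link whose two rows have been pulled apart.

**Squares.** A *square* is a directed cycle of four cells, with an entrance and an exit at each of four ports.

```
            port 0
            ↑    ↓
         →  e0 ← e3 →
 port 1     ↓    ↑      port 3
         ←  e1 → e2 ←
            ↑    ↓
            port 2
```

Write $e_j=0$ if that cell connects its two cycle edges, and $e_j=1$ otherwise. The state is the word $e_0e_1e_2e_3$. With indices modulo 4, an ant entering at port $j$ acts as follows.

> If $e_{j-1}=0$, it flips that bit and exits at port $j-1$. Otherwise it flips $e_{j-1}$, and then flips $e_j,e_{j+1},\dots$ in turn until it has flipped a bit $e_t$ that was 1. It exits at port $t$.

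For a gadget on consecutive rows, $\mathrm Lj$ and $\mathrm Rj$ denote the left and right terminals on row $j$. An *absorber* is a square on rows 1 and 2, with a two-cell plug on row 3 attached to port 2. Port 0 is never used. The entrances are L1, R2, and L3.

**Lemma 1.** *An absorber can legally repeat either of the following sequences.*

| Type I, from 0110 | New state | Plug | Type II, from 1000 | New state | Plug |
|---|---|---|---|---|---|
| L3→L2 | 0100 | enter, bounce | L1→L2 | 1011 | |
| L3→R3 | 1101 | enter, leave | L1→R1 | 0010 | bounce |
| R2→R3 | 1001 | bounce, leave | R2→R1 | 1110 | |
| L1→R1 | 0110 | | L3→R3 | 1000 | enter, leave |
| R2→L2 | 1001 | | R2→L2 | 1110 | bounce |
| L1→R1 | 0110 | | L3→R3 | 1000 | enter, leave |

*A chain of type II absorbers repeats the type II sequence. A type I absorber followed by a nonempty such chain repeats*

L3→L2, L3→R3, R2→R3, L1→L2, L1→R1, R2→R1.

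*Proof.* Each table entry follows from the rule for squares, applied twice when there is a bounce. Both sequences restore the state and satisfy the plug condition.

In a type II chain, the passes L3→R3 and R2→L2 go straight through every absorber. When one absorber makes its pass L1→R1, the next makes L1→L2, the first makes R2→R1, and the next makes L1→R1. This propagates to the end, so every absorber sees its own sequence.

In the mixed chain, consider the type I absorber and the rest as two gadgets. The pass R2→R3 consists of R2→L2 in the rest, R2→R3 in the first, and L3→R3 in the rest. The pass L1→L2 consists of L1→R1 in the first, L1→L2 in the rest, and R2→L2 in the first. The other four passes are direct. ∎

## 3 Exponential Confinement

In this section, we build a structure that answers each call by returning the ant to the caller, and itself makes calls only half as often. Nesting copies of it gives the lower bound.

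### 3.1 Boards and Stages

A *board* has $k\ge3$ ladders, with ladder $j$ on rows $2j-1$ and $2j$. At each end it has a column of crossing rungs followed by a plug. Between these columns lie at least two *zones* of even width, separated by even numbers of columns, at least four. The first and last zones touch the two columns of crossing rungs. At zone boundaries, odd rows point right and even rows point left. See Figure 1.

```
           zone 1      zone 2
  1 →   P x A A s s s s A A x P
  2 ←   P x A A s s s s A A x P
  3 →   P x A A s s s s A A x P
  4 ←   P x u u s s s s t t x P
  5 →   P x u u h h h h t t x P
  6 ←   P x v v h h h h v v x P
  7 →   P x v v h h h h v v x P
  8 ←   P x p p h h h h p p x P
```

*Figure 1. A board with four ladders, one letter per cell. P and p are plugs, x crossing rungs, A absorbers, s and t straight links, and u a U-turn link. The links h and v can be set freely.*

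Between zones, each ladder forms a link, which is straight on ladders 1 and 2. Inside a zone:

- Rows 1–3 are filled with absorbers. The leftmost absorber of the board has type I, and all others have type II.
- Rows $(4,5),(6,7),\dots$ form links. The link on rows $(4,5)$ is a U-turn in the first zone and straight in the others.
- The last row is a plug for vertical ladders lying below the board.

Because of the single column of crossing rungs, the right plug leads from ladder $j$ to ladder $j+1$, and the left plug leads from $j$ to $j-1$.

For each zone and each ladder $j\ge3$, picture a clockwise *loop* running right along row $2j-1$ and left along row $2j$. These loops form a grid, with a link between each two neighbors. A link is *closed* if it keeps the two loops separate, and *open* if it joins them into one. So an h link is closed when it is a U-turn, and a v link is closed when it is straight.

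The first and last loops of ladder 3 are the *corners*. A *call* begins when the ant reaches the left or right end of ladder 3. It ends when the ant continues around that corner loop.

Some calls contain an *excursion*. On the right, the ant leaves ladder 3 and must be brought back to enter ladder 1. On the left, it leaves ladder 1 and must be brought back to enter ladder 3.

**Lemma 2.** *Suppose that left and right calls alternate, and that the top side of every other loop of ladder 3 alternates with the left calls. Then all calls can be completed legally, and on each side exactly every second call contains an excursion.*

*Proof.* Repeat the following four calls, starting anywhere in the cycle. The passes between plug events are those of the whole absorber chain.

1. *Left call.* Leave 3 and enter 2 on the left; L3→L2; leave 1, make an excursion, and enter 3 on the left; U-turn; bounce 2 on the left; L3→R3; bounce 2 on the right; return along row 4; U-turn onto row 5.
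2. *Right call.* Leave 3, make an excursion, and enter 1 on the right; R2→R3; leave 2 and enter 3 on the right.
3. *Left call.* Bounce 3 on the left; U-turn; leave 2 and enter 1 on the left; L1→L2; bounce 1 on the left; L1→R1; bounce 1 on the right; R2→R1; leave 1 and enter 2 on the right; return along row 4; U-turn onto row 5.
4. *Right call.* Bounce 3 on the right.

The absorbers see the last sequence of Lemma 1. Each of the six ladder ends sees enter, bounce, leave in cyclic order. The straight links of ladders 1 and 2 are traversed alternately in the two directions. Each left call uses the U-turn once from the left and then once from the right. Each left call also traverses row 4 exactly once, so the other links on rows $(4,5)$ are legal by assumption. ∎

A *stage* consists of two boards with the same zones, the lower one rotated by $180^\circ$, facing each other across a gap. All gaps have even height, at least four. The plugs at the right end of a stage all lead downward, and those at the left end lead upward.

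Two facing zones of width 2 may be joined by a bridge. We may also put a smaller stage in the gap, reflected in a diagonal so that its ladders are vertical. Each of its plugs then forms the last row of one zone, and the reflection gives these plugs the correct direction. The terminals of a stage are those of the plugs at its two ends.

### 3.2 Frames

Call a stage with a route *self-contained* if it has just four end plugs and the route stays inside, except that it sometimes exits from one of these plugs and must be returned to the entrance of the same plug. We require each of the four returns to be requested once per *beat*, in a fixed order.

**Lemma 3.** *A self-contained stage can be surrounded by further cells, increasing each dimension by $7J+O(1)$, so that its route runs legally for at least $2^{J-2}-1$ beats. The additional colors, and the edge by which the ant then exits, can be computed in polynomial time.*

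*Proof.* Put the stage in the gap of a *frame*: a stage whose boards have three ladders and exactly two zones, with the link between the two loops closed. Each of the four loops leads from the exit of one inner plug to its entrance, making one call on the way.

The two loops of each board are used alternately, so Lemma 2 applies. The frame is therefore self-contained, and each of its beats lasts two inner beats.

Repeat this $J$ times. Every two frames add six rows and one rung on each side, so they increase both dimensions by 14. The outermost frame makes four excursions in every $2^J$ original beats. Hence some $2^{J-2}-1$ consecutive beats contain none.

Start the frames in the state they have at the beginning of that interval. The state of a board depends only on its position in the cycle of four calls. These positions, and the times of the excursions, can be computed frame by frame. ∎

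**Theorem 4.** *The ant can remain in an $n\times n$ square for $2^{n/7-O(1)}$ steps.*

*Proof.* Take a stage whose boards have three ladders and two zones of width 2, joined by two bridges. Open the link between the two upper loops and close the link between the two lower loops. The four loops merge into one cycle.

Each trip around this cycle uses each pass of these links and bridges once, and makes each call once. By Lemma 2 the stage is self-contained. Apply Lemma 3 with $J=n/7-O(1)$. ∎

## 4 Routing

In this section, we turn stages with many ladders into general wiring. We first terminate the additional ladders, then build crossings, and finally deal with the loops that the wiring does not need.

### 4.1 Triples

Group the ladders after the third into consecutive *triples*. Consider one end of the board, and number the ladders of a triple $b_1,b_2,b_3$ in the direction in which the plug leads.

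In the end zone, open the two links between the triple's loops, and open the link on $b_2$ toward the next zone. Call the latter link the triple's *door*. Close all other links of these three loops. An ant coming in through the door now arrives at the plug on $b_1$. A departure on $b_1$ leads to an arrival on $b_2$, one on $b_2$ leads to $b_3$, and one on $b_3$ leads out through the door. We use five events.

| Event | From | Action at the plug | To |
|---|---|---|---|
| $\mathrm{in}_1$ | door | bounce $b_1$, leave $b_2$ | plug line |
| $\mathrm{out}_1$ | plug line | enter $b_3$ | door |
| $\mathrm{in}_2$ | door | leave $b_1$ | plug line |
| $\mathrm{out}_2$ | plug line | enter $b_2$, bounce $b_3$ | door |
| reset | plug line | enter $b_1$, bounce $b_2$, leave $b_3$ | plug line |

**Lemma 5.** *A triple is legal if the two directions through its door alternate and each is used exactly twice between consecutive resets.*

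*Proof.* Between resets the order is $\mathrm{in}_1\mathrm{out}_1\mathrm{in}_2\mathrm{out}_2$ or $\mathrm{out}_1\mathrm{in}_1\mathrm{out}_2\mathrm{in}_2$. In both cases each ladder sees enter, bounce, leave in cyclic order. The link between $b_1$ and $b_2$ is used by the arrivals and departures on $b_1$. The link between $b_2$ and $b_3$ is used by those on $b_3$. So both links are legal. ∎

We route every excursion through the resets of all triples at that end of the board. Since leaving one ladder means entering the next, $\mathrm{in}_j$ is immediately followed by $\mathrm{out}_j$. An ordinary triple thus returns every visitor through its door.

A *split triple* has gaps between its three ladders, with bridges replacing the links between them. This requires every zone that reaches the triple to have width 2. Now $\mathrm{in}_2,\mathrm{out}_2,\mathrm{in}_1,\mathrm{out}_1$ use four separate terminals of the stage, in this order along the plug line. Lemma 5 still holds. From now on we regard loops joined by bridges as a single loop.

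One place needs a separate rule. The end zones of a stage with triples will contain bridges between the two boards. At each end, this bridge joins the two triples nearest the gap, which we keep unsplit and call the *middle pair*. Name them upstream and downstream according to the direction of the plugs. The pair has two passes:

- The *forward* pass enters the upstream door, visits the plug in both triples as above, and exits the downstream door.
- The *backward* pass enters the downstream door and exits the upstream door without reaching a plug.

We require the cyclic order
$$\text{forward, call at the downstream corner, backward, call at the upstream corner.}\tag{M}$$

Under (M) the bridge is legal, and the plug events are those of Lemma 5. Two links have changed. The upstream link between $b_2$ and $b_3$ now has the backward pass in place of each outgoing visitor, and no upstream reset comes between the two. The downstream link between $b_1$ and $b_2$ has the backward pass in place of the next incoming visitor, and no downstream reset comes between the two. Both links therefore see the same order as in Lemma 5.

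### 4.2 Crossings

View the links that remain free as vertices, and the passages between them as directed edges. Every vertex has two incoming and two outgoing edges, and we may pair them in either way. Loops are directed cycles, so any connected corridor of loops contains directed paths in both directions. On a fine enough grid, disjoint curves can therefore be followed by edge-disjoint paths.

Every link needs both of its passes to be used. Suppose we have chosen edge-disjoint paths that cover all terminals. The unused edges have equal in-degree and out-degree at every vertex, so each of their connected components has an Euler tour. The component shares a vertex with some chosen path, and we can splice its tour into that path there. We call this *filling*.

A *crossing* is a rectangular patch of the grid, closed off except at three links, with three passes. Each pass joins two opposite terminals among the six.

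**Lemma 6.** *For each of the two cyclic orders of its passes, there is a crossing of constant size that is legal in that order.*

*Proof.* Stack two squares, the lower one rotated by $180^\circ$, with their ports 2 joined. Start both in state 1101. Entering at the lower left leads to the upper right, and leaves the upper and lower squares in states 1010 and 1111. Entering at the upper left then leads to the lower right and restores both states. By symmetry, we can continue with upper right to lower left, and then lower right to upper left.

This gadget can replace two columns of a pair of h links, one directly above the other. Its mirror image fits one column over. Call the four passes $a,b,c,d$ in time order, and mark entrances by $-$ and exits by $+$. The counterclockwise orders of the terminals are
$$a^-c^+d^-b^+c^-a^+b^-d^+\qquad\text{and, for the mirror image,}\qquad a^-c^+b^-d^+c^-a^+d^-b^+.$$

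In the first gadget, join $a^+$ to $b^-$. The result is a crossing whose entrances are used in clockwise order.

Attaching such a crossing to three consecutive terminals reverses their order. In the mirror image, attach one to $c^-a^+d^-$, and then another to $b^-d^+d^-$. The entrances of these two crossings read $d,c,a$ and $d^-,b,d^+$ counterclockwise, so both are used in clockwise order, as required. The terminals now read
$$a^-c^+d^-d^+b^-a^+c^-b^+.$$
Joining $c^+$ to $d^-$ gives a crossing whose entrances are used in counterclockwise order.

Both constructions are planar. Lay them out in a patch and fill it. The three passes alternate pairwise, so every link in the patch is legal. ∎

### 4.3 Networks

A *network* consists of stages of equal length, called *boxes*, and *threads* that match their exits to their entrances. We assume that following the threads uses every box legally, and that cyclically neighboring terminals of each box alternate.

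**Lemma 7.** *Suppose a network has a polygonal drawing, divided into two sides by a vertical line, with the following properties.*

1. *Distinct threads that cross alternate.*
2. *Threads cross the line in adjacent pairs that have opposite directions and alternate.*
3. *Each side has a thread, its* clock, *that alternates with every other thread on that side. The two clocks alternate.*

*Then we can construct in polynomial time a self-contained stage that simulates the network. A beat consists of two uses of the clocks.*

*Proof.* Take a large stage with unsplit triples. Put the boxes in its gap, with many bridges between and around them. Extend the terminals of each box by noncrossing paths until they are far apart, and deform the drawing to fit. Close all links on the dividing line, except one for each pair of threads that crosses it.

A clock may cross anything on its own side, so we can reroute it freely there. Make each clock visit the corners and the middle pair on its side in the order (M). Make it also run closely along both sides of the other threads, around the boxes, and near the outer boundary, and let the two clocks touch along the line. In this way the clocks cut the stage into pieces. Each piece contains at most one of the following: part of one thread, one crossing, one pair at the line, or one box with the ends of its threads. The pieces along the outer boundary contain none.

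Follow the curves by edge-disjoint paths. Where two curves cross, use two of the three passes of a crossing patch, and treat the third as an unused edge. A grid of polynomial size suffices.

Now fill. Splice a component of unused edges into the clock of its side whenever they share a vertex. Any remaining component lies within one piece: it could get past a clock only through a crossing patch, and there it would share a boundary link with the clock. Splice it into any thread that it meets.

Consider two different threads that use a common link, bridge, or crossing. Either one is the clock of that side, or both lie in one piece. In the second case they cross, form a pair at the line, or start or end at neighboring terminals of a box. (Near a box, the threads divide the piece into sectors, each bounded by two neighbors.) In every case the two threads alternate. So all links and bridges are legal, and Lemma 6 supplies each crossing in the order in which it is used.

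All triples and all loops of the third ladders belong to the clocks. Lemmas 2 and 5 and condition (M) apply, and each excursion occurs once per two uses of the clocks. ∎

## 5 A Gadget with Memory

In this section, we build a box that accepts its inputs in two different orders. Its core uses every terminal four times per cycle, with a different purpose each time. A thread always leads to the same place, so we first show how to give these uses separate terminals.

### 5.1 Separating the Uses of a Terminal

A *schedule* is a legal cyclic sequence of passes. It may contain one *window*, in which either of two alternatives can be chosen. Both alternatives use each terminal equally often and end in the same state. Claims about a schedule refer to all choices of alternatives.

A *wire* is a path of loops with the links along it open. It has two *strands*, running in opposite directions. A wire either starts at an adjacent entrance and exit of a gadget, or has a dead end. In the latter case it is a *guard*, and a round trip through it counts as a pass of the schedule.

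Suppose gadgets are installed in a stage and all their terminals lie on wires. Suppose the wires $w_1,\dots,w_m$, including any guards, run disjointly to the doors of split triples at the right end, in this order from top to bottom. Let $w_1,\dots,w_h$ be those that end in the upper board. The wires and gadgets cut the stage into faces. Call the face containing the left end, and the face between $w_h$ and $w_{h+1}$, *outer*.

**Lemma 8.** *Suppose we can insert alternating symbols $T$ and $B$ into the schedule, an even number of each, so that the following hold.*

1. *Any two strands that form a wire or border a common face alternate. Strands bordering an outer face alternate with $B$.*
2. *Each strand of $w_1,\dots,w_h$ is used exactly twice between consecutive odd-numbered $T$'s. Each remaining strand is used exactly twice between consecutive odd-numbered $B$'s.*

*Then, after enlargement, the stage has a schedule with the following properties. Each original pass becomes one pass, and each strand is represented by two terminals that take its uses in turn. Each $T$ or $B$ becomes a fixed sequence of passes through* auxiliary *terminals, each used once per two occurrences of its symbol. Those used by $T$ belong to the upper board. Cyclically neighboring terminals of the stage alternate.*

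*Proof.* We add six wires, each ending at its own split triple on the right.

- The first is a guard that starts at the topmost split triple. It covers the third ladder of the upper board, including the corners, and all doors on the left of that board except the door of the middle pair.
- The second is the corresponding guard in the lower board.
- Two more start at the doors of the left middle pair and run just inside these guards.
- The last two start at the doors of the right middle pair and end between $w_h$ and $w_{h+1}$.

Each of the last four ends in the board in which it starts.

For $T$, make a round trip through the upper guard. For $B$, make the right forward pass and the left backward pass, then a round trip through the lower guard, and then the right backward pass and the left forward pass. This satisfies (M) at both ends. Whenever a trip exits the stage, at an excursion or at the left end of a split triple, the next pass continues it at once. Choose the phases in Lemma 2 so that the resets at the right end occur in the odd-numbered $T$'s and $B$'s.

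Attach the unused loops to the wires by opening the links of a spanning forest. In the column next to the right doors, attach each loop to the nearest wire in that column and board. Each unused loop becomes part of a strand that borders its face. By condition 1, all links and bridges are legal. The two new guards satisfy Lemma 2, and all triples satisfy Lemma 5 by condition 2.

It remains to check neighboring terminals. If two sequences of events alternate, then so do the sequences obtained by keeping every second event of each. Neighbors within a split triple come from the two strands of one wire. Neighbors in consecutive split triples come from strands bordering one face. All other neighbors are auxiliary, and auxiliary terminals are used in a fixed cyclic order. ∎

### 5.2 The Delay Gadget

A *delay* has entrances $a,b,s,r$, exits $u,a',b',s'$, and a separate *service* pass. Each of its cycles consists of the service pass followed by one of two sequences:
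$$\begin{aligned}
\text{value 0:}\quad & a\to u,\quad b\to a',\quad s\to b',\quad r\to s';\\
\text{value 1:}\quad & s\to u,\quad a\to s',\quad b\to a',\quad r\to b'.
\end{aligned}$$
It thus receives the word $abs$ or $sab$ and repeats that word one pass later.

**Lemma 9.** *A delay can be built from one box of constant size and some threads, each used once per cycle. Neighboring terminals of the box alternate. The threads can be drawn, crossing only when they alternate, so that the cyclic order of the eight terminals is $a,b,s,u,r,s',b',a'$.*

*Proof.* We describe a core, apply Lemma 8 twice, and then draw the threads.

**The core.** It has two columns and 18 rows and is symmetric under rotation by $180^\circ$. Rows 1–3 form a type II absorber. Rows $(4,5)$ and $(6,7)$ form U-turn links. Rows 9 and 10 form a square, with two-cell plugs on rows 8 and 11 attached to ports 0 and 2. Rows 12–18 are the rotated copy of rows 1–7. Put
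$$x=\mathrm L11,\qquad y=\mathrm R11,\qquad i=\mathrm R10,\qquad o=\mathrm L10.$$
A bar denotes the rotated image, so $\bar x=\mathrm R8$, $\bar y=\mathrm L8$, $\bar\imath=\mathrm L9$, and $\bar o=\mathrm R9$. We abbreviate a pass $x\to o$ by $xo$.

Let $g$ be a round trip through a guard that ends against the top of the core. Rows 1–7 and this guard repeat four groups of passes:

- $\lambda$: L1→L2, L5→L4, L7→L6, L1→R1;
- $\rho$: R4→R5, R6→R7, R2→R1, L3→R3, $g$;
- $\lambda$: L5→L4, L7→L6;
- $\rho$: R4→R5, R6→R7, R2→L2, L3→R3, $g$.

Below, each $\lambda$ or $\rho$ stands for the next group in this cycle, and similarly for $\bar\lambda$ and $\bar\rho$. These passes are legal by Lemma 1, provided that $\lambda\sim\rho$ and $\bar\lambda\sim\bar\rho$.

The central square starts in state 0110. Subscripts give its state after each pass. The two alternatives of the window are
$$\begin{aligned}
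\text{value 0:}\quad& io_{1001},\ \big[\,\bar x\bar o_{0001},\ \bar\imath\bar y_{1001},\ \rho,\lambda,T\,\big],\ xo_{1101},\ iy_{1001};\\
\text{value 1:}\quad& xo_{0100},\ iy_{0110},\ \big[\,\bar x\bar o_{0111},\ \bar\imath\bar y_{0110},\ \rho,\lambda,T\,\big],\ io_{1001}.
\end{aligned}$$
The rest of the schedule is
$$\begin{aligned}
&\bar\rho,\bar\lambda,B,\quad \bar x\bar o_{0001},\ \rho,\ \bar x\bar y_{0111},\ \lambda,T,\ \bar\imath\bar y_{0110},\\
&xo_{0100},\ \bar\rho,\ xy_{1101},\ \bar\lambda,B,\ iy_{1001},\\
&\bar\imath\bar o_{0110},\quad \rho,\lambda,T,\quad \bar\rho,\bar\lambda,B,\\
&xo_{0100},\ iy_{0110},\ \bar x\bar o_{0111},\ \bar\imath\bar y_{0110},\quad \rho,\lambda,T,\quad \bar\rho,\bar\lambda,B.
\end{aligned}$$

The states follow from the rule for squares. Write $\mathsf e,\mathsf b,\mathsf l$ for enter, bounce, leave. In either alternative, each of the two central plugs sees $\mathsf{ebl\,ebelbl\,ebl}$, which is legal. Reading off the schedule also gives, in either alternative,
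$$o\sim\bar\imath,\quad i\sim\bar o,\qquad \lambda\sim\rho,\ \bar y,\ o,\qquad \rho\sim\bar x,\ i,\qquad \bar\lambda\sim\bar\rho,\ y,\ \bar o,\qquad \bar\rho\sim x,\ \bar\imath,\tag{1}$$
$$B\sim T,\ \bar\imath,\ \bar o,\ \bar\rho,\ \bar\lambda.\tag{2}$$
Here the event on the left of a list alternates with each event in the list.

**First application.** Add a crossing rung on each side of each of the core's nine ladders. The mirror image of the result fits into the four columns between two zones of a board. Because of the added rungs, the terminals on each side appear in the row order
$$2,1,4,3,6,5,8,7,10,9,12,11,14,13,16,15,18,17.$$

Neighbors in this order alternate. For the pairs among $2,1,4,3,6,5$, and for $g$ with row 2, this follows from the four groups above. For the pairs $(5,8)$, $(8,7)$, $(7,10)$, and $(10,9)$ it follows from (1). The other half is covered by the barred groups and the rest of (1).

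Lead the wires of rows 1–10 and the guard $g$ to the upper board. Lead the other wires and $\bar g$ to the lower board. The outer faces are bordered by the strands of rows 9 and 12, so (2) completes condition 1 of Lemma 8.

Between the first and third $T$, each of $i,o,\bar\imath,\bar o,\bar x,\bar y,\lambda,\rho$ occurs twice. Between the first and third $B$, each of $x,y,\bar\lambda,\bar\rho$ occurs twice. Each occurs four times per cycle, and any four consecutive groups use each terminal of rows 1–7 twice. This gives condition 2. We obtain a stage $S$ that uses every terminal twice per cycle.

**Second application.** Put $S$ in the gap of a new stage, with many bridges on both sides. The plugs of $S$ create zones that may be too wide to cross a split triple, so we end these zones early.

In each new board, choose two adjacent ladders far from the gap, and number their rows 1–4 toward the gap. In the zones created by $S$, fill rows 1–3 with type II absorbers. Make the links between these absorbers and along row 4 straight. Beyond this chain, the columns of these zones simply extend the h links. All split triples lie beyond the chain.

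Give each chain a guard $g$ that ends against its row 1. Immediately after the first and third $B$ of $S$, respectively, insert these passes for each chain:

- L1→L2, $g$, L1→R1, $g$, R2→R1, L3→R3, R4→L4;
- R2→L2, L3→R3, R4→L4.

After each of the two insertions, add the new symbols $T,B$. None of this happens inside the window. On each side of a chain, neighbors in the order $g,1,2,3,4$ alternate.

Each plug of $S$ starts one wire, which runs to the right between $S$ and the chain. The left wires of each chain go around its far side. Neighboring terminals of $S$ alternate by Lemma 8. The outer faces are bordered only by the rows 4 and by the four outermost terminals of $S$, which are auxiliary. Each of these is used once between consecutive new $B$'s, in a fixed order. So condition 1 holds.

Condition 2 holds because every strand is used twice per cycle. The resulting stage is our box. It uses every terminal once per cycle.

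**The threads.** Join consecutive passes outside the window by threads, forming the service pass. Join consecutive passes inside the square brackets, forming the pass $b\to a'$. Within the window, let $a,r$ be the first and second uses of $i$, let $u,b'$ be the first and second uses of $o$, and let $s,s'$ be the uses of $x,y$. The two alternatives become exactly the two sequences of a delay.

Two threads alternate if they occur in the same order in both alternatives. In particular, service threads may cross all others. The terminals $s,s'$ come from the lower board of $S$, and all other window terminals come from its upper board. The bracket threads can therefore avoid $s$ and $s'$. They may cross $a,u$, which always precede them, and $r,b'$, which always follow them.

This gives the cyclic order $s,u,b',a',b,r,a,s'$. Move $s'$ past $s,u$, then move $r$ past $a,s,u$, and finally exchange $a$ and $b$. Each pair crossed has a fixed order, and the result is the stated cyclic order. ∎

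## 6 PSPACE-Completeness

In this section, we assemble delays into a network that iterates a reversible circuit. We begin with the upper bound.

**Lemma 10.** *Reachability in a rectangle is in PSPACE.*

*Proof.* Simulate the ant in place. It eventually leaves the rectangle [2]. ∎

### 6.1 Latches and Gates

A *latch* consists of three delays in series, with the exits $a',b',s'$ of each joined to the entrances $a,b,s$ of the next. By Lemma 9 these connections need no further crossings.

We *write* the value 0 or 1 by entering the first delay in the order $abs$ or $sab$. For both values, the ant comes out at $u_1,u_2,u_3$, in this order. We later *read* the latch by entering $r_1,r_2,r_3$. The ant then comes out of the last delay in the order $a'b's'$ or $s'a'b'$, according to the value. The latch is now *empty*, and after its three service passes it can be written again.

The $u_j$ may cross each other, and so may the $r_j$. Threads used for writing may cross threads used for reading. So for each operation we can draw the latch as a box on three horizontal lines, with $s$ or $s'$ on the bottom line. All boxes have the same handedness, and we mirror the entire drawing if necessary.

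Label each line by the time at which it is used, and let $t_1<t_2<t_3$. Reading a 1 turns $(t_1,t_2,t_3)$ into $(t_2,t_3,t_1)$, while reading a 0 changes nothing. Writing accepts either arrangement, records which one it was, and outputs $(t_1,t_2,t_3)$.

An *episode* is a planar arrangement of such boxes on several lines. The ant enters line 1, and after exiting line $j$ it returns to enter line $j+1$. The return threads go around the arrangement. They cross only each other, and they are used in a fixed order. For example, reading one latch and writing another on the same three lines moves a bit. We call this a *move*.

**Lemma 11.** *There are episodes that compute the switch gate $(p,c)\mapsto(p\wedge\neg c,\ c,\ p\wedge c)$ and its inverse.*

*Proof.* Use five lines. Read $p$ on lines 1–3 and $c$ on lines 3–5. Then write three latches, on lines 1–3, 3–5, and 1–3. The table lists the times on the five lines after each box, with the written values in parentheses.

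| $p\,c$ | Read $p$ | Read $c$ | Write 1–3 | Write 3–5 | Write 1–3 |
|---|---|---|---|---|---|
| 0 0 | 12345 | 12345 | 12345 (0) | 12345 (0) | 12345 (0) |
| 1 0 | 23145 | 23145 | 12345 (1) | 12345 (0) | 12345 (0) |
| 0 1 | 12345 | 12453 | 12453 (0) | 12345 (1) | 12345 (0) |
| 1 1 | 23145 | 23451 | 23451 (0) | 23145 (1) | 12345 (1) |

Every box receives an arrangement that it accepts. For the inverse, read the table backward and exchange reading with writing. ∎

### 6.2 The Reduction

**Theorem 12.** *Reachability in a rectangle is PSPACE-complete. Reachability in the plane is PSPACE-hard.*

*Proof.* Containment is Lemma 10. For hardness we reduce from Iterated Switch Circuit, defined in Appendix A. We are given a circuit $C$ on $N$ bits, a starting vector, and a flag wire. The question is whether the flag ever carries 1 as $C$ is iterated. If it does, it does so within $2^N$ iterations.

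**The network.** Put $N$ latches to the right of a vertical line, holding the starting vector. Put one latch for each wire of $C$ to the left of the line. The flag wire gets two latches, with a move between them. One round consists of these steps.

1. Move the $N$ bits to the input latches of $C$.
2. Service all right latches, and take a thread to the left side.
3. Evaluate $C$ gate by gate, using Lemma 11.
4. Move the outputs to the right latches.
5. Service all left latches, and take a thread to the right side.

Every thread is used once per round. Keep the internal threads of each latch in a small neighborhood that other threads avoid. Outside these neighborhoods, threads of different episodes alternate and may cross. Hence the drawings of the episodes combine into one drawing that satisfies condition 1 of Lemma 7.

Let each move across the line begin and end on the side that is being read. It crosses the line with three threads in one direction, followed along the line by three in the other. Pair these with the threads of the corresponding move in the opposite direction. Pair the final threads of steps 2 and 5 with each other. This gives condition 2.

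The final thread of step 2 runs while all right latches are empty, so it serves as the right clock. Likewise, the final thread of step 5 serves as the left clock. This gives condition 3.

**The target.** Consider the threads entering $b$ and $s$ in the move on the flag wire. As long as the flag is 0, they alternate, with $b$ first. In the construction of Lemma 7, let them touch at one closed h link $\ell$, which borders the gap between two bridges. We add a curl to either thread if its direction requires it.

The edge on which $s$ arrives at $\ell$ and the edge on which $b$ departs lie on a directed 4-cycle on the side away from the gap. Route the clock through the other two edges of this cycle. The part of $s$ before $\ell$ is then separated from $b$, so filling creates no earlier contact between the two threads.

Choose the reflecting rung of $\ell$ so that its merger lies on the row bordering the gap, and color it to expect $b$ first. Let $\alpha$ be the gap cell next to this merger. No part of the intended route visits $\alpha$.

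The first time the flag is 1, the thread $s$ arrives out of turn. Every earlier step is legal. The merger then uses its other output and sends the ant to $\alpha$.

**Confinement and exit.** Lemma 7 gives a self-contained stage. Every cell it uses is visited within two rounds, so we can compute its colors in polynomial time by following the intended route. Apply Lemma 3 with $J=N+3$, which allows at least $2^N$ rounds. If the flag is ever 1, the ant visits $\alpha$ while still inside the frames.

Otherwise the ant follows the intended route until the first excursion of the outermost frame. It then steps along a plug line onto a known, previously unvisited cell. The whole construction lies on this line or on one side of it. Color that cell so that the ant turns toward the other side. The ant now leaves the bounding rectangle without having visited $\alpha$. This proves the first claim.

For the plane, we must prevent the ant from coming back. As in [7], we lead it onto a highway. Take the trajectory from the all-white grid, rotated so that it drifts to the east. There is a last time at which it steps from column 0 into column 1. At that time the columns $1,2,\dots$ contain a finite pattern, and the ant never leaves them again. Place a rotated copy of this pattern beyond the plug line, aligned with the exiting ant, and color all remaining cells white. In a negative instance the ant stays beyond the line forever and never visits $\alpha$. ∎

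## 7 Open Problems

Our results settle the complexity of prediction in a finite region. Several questions remain.

1. Is reachability in the plane decidable? It is if the ant always ends on a highway, as has long been conjectured [7]. Our frames last only finitely long, so they do not contradict this conjecture.
2. The longest stay in an $n\times n$ square lies between $2^{n/7-O(1)}$ and $(n+1)!$. Is it $2^{\Theta(n)}$?
3. Does PSPACE-hardness hold for every nontrivial multicolor turning rule, as P-hardness does [11]?

## A Iterated Switch Circuits

In this appendix, we define the problem used in Theorem 12 and recall why it is PSPACE-hard. The ingredients are standard; see [4] for a general treatment.

In *Iterated Switch Circuit*, we are given an acyclic circuit of switch gates and inverse switch gates, without fan-out, with $N$ inputs and $N$ outputs. It is promised to compute a permutation of $\{0,1\}^N$ and to feed each inverse gate only values in the image of the switch gate. We are also given a starting vector and a flag wire. The question is whether the flag ever carries 1 as the circuit is iterated.

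Lange, McKenzie, and Tapp [9] simulate a polynomial-space machine by walking around the Euler tour of its configuration tree. From the machine and its input, this gives in polynomial time a starting string and circuits for a permutation $f$, its inverse, and a predicate $\varphi$. The machine accepts exactly when $\varphi$ holds somewhere on the orbit of the starting string under $f$.

By Bennett's method [1], a circuit of NOT, controlled-NOT, and Toffoli gates can compute $\varphi(z)$ on a flag wire, uncompute it, and then map $(z,0)$ to $(z,f(z))$, to $(0,f(z))$, and to $(f(z),0)$. All work bits return to 0.

Represent each bit by itself and its negation. Then NOT is a rewiring, and controlled-NOT is one Fredkin (controlled-swap) gate. A Toffoli gate is three Fredkin gates with one work bit: move the conjunction of the controls into the work bit, use it, and move it back.

Finally, following Fredkin and Toffoli [6], a Fredkin gate on $(c;p,q)$ consists of two switch gates and two inverse switch gates. Switch both $p$ and $q$ by $c$. Then recombine $p\wedge\neg c$ with $q\wedge c$, and $q\wedge\neg c$ with $p\wedge c$. The resulting circuit satisfies the promise, so Iterated Switch Circuit is PSPACE-hard.
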